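\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{Var}

\title{CLT for generalized patterned random matrices:\\ the optimal range of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiran Kumar, Maurya and Saha proved a central limit theorem for the trace of the $p$-th power of an $N\times N$ generalized patterned random matrix with subexponential entries, for even $p=o(\log N/\log\log N)$ and under a lower bound on the variance. We find the optimal range. Under the same hypotheses the theorem holds whenever $(Cp)^p\le N$, and there is a pattern for which it fails whenever $(cp)^p\ge N$. We also remove the variance hypothesis for patterns with dense rows and non-degenerate entries. For fixed even $p$ and identically distributed entries, such a pattern gives a Gaussian limit if and only if $\max_t m_t^2=o(\sum_t m_t^2)$, where $m_t$ counts the positions occupied by the $t$-th input variable.
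\end{abstract}

\section{Introduction}

A patterned random matrix is filled with independent random variables, each repeated at positions prescribed by a link function. Toeplitz, Hankel and circulant matrices are the standard examples; see \cite{BDJ,BS} for their limiting spectral distributions.

Chatterjee \cite{Ch09} proved a central limit theorem (CLT) for the trace of the $p$-th power of a Gaussian Toeplitz matrix when $p=o(\log N/\log\log N)$. The same range was obtained for other Gaussian patterns by Adhikari and Saha \cite{AS}, and for correlated Gaussian entries by Rajasekaran \cite{Ra}. Liu, Sun and Wang \cite{LSW} treated non-Gaussian Toeplitz and Hankel matrices for fixed $p$. The work closest to ours is that of Kiran Kumar, Maurya and Saha \cite{KMS}, which covers general patterns and subexponential entries, again for $p=o(\log N/\log\log N)$. Time-dependent entries are considered in \cite{KMS2}.

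In this paper we determine how large $p$ can be in the main theorem of \cite{KMS}, and what happens without its variance hypothesis. We first recall the model and the statistic. The results are stated in Section \ref{sec:results}.

\subsection{Generalized patterned random matrices}

Let $N=N(n)\to\infty$ and $[N]=\{1,\dots,N\}$. Let $L_n:[N]^2\to\Z^d$ be a symmetric \emph{link function}, and let $\Delta_n\subset[N]^2$ be a non-empty symmetric set. Following \cite{KMS}, we consider
\[
A_n=\big(x_{L_n(i,j)}\mathbf 1_{\Delta_n}(i,j)\big)_{i,j=1}^N
\]
under two assumptions. The index $n$ is usually omitted.

\begin{assumption}\label{a1}
There is a constant $B$ such that $\#\{j:L_n(i,j)=t\}\le B$ for all $n,i,t$.
\end{assumption}

\begin{assumption}\label{a2}
The inputs $x_t$ are real, independent and centered, and $\E|x_t|^k\le(\alpha k)^k$ for all $t$ and $k\ge1$, for some constant $\alpha$.
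\end{assumption}

We call the elements of $I=L(\Delta)$ \emph{letters}. For $t\in I$ let $m_t=\#\{(i,j)\in\Delta:L(i,j)=t\}$, and put
\[
w_t=\frac{m_t}N,\qquad \mu=\max_t w_t,\qquad \nu^2=\sum_t w_t^2,\qquad
D=\frac{\nu^2}{\mu^2}=\frac{\sum_t m_t^2}{\max_t m_t^2}.
\]
Then $1/N\le w_t\le B$ and $1\le D\le N^2$. The number $D$ is an effective number of inputs. It is of order $N$ for Toeplitz matrices and of order $N^2$ for Wigner matrices.

\subsection{Linear eigenvalue statistics}

Throughout, $p=p_n$ is an even positive integer and $X=A_n/\sqrt N$. The linear eigenvalue statistic (LES) of the monomial of degree $p$, its variance and its standardization are
\[
T=\Tr X^p,\qquad \sigma^2=\var T,\qquad \eta_p=\frac{T-\E T}{\sigma}.
\]
We write $Z$ for a standard Gaussian variable and $d_W$ for the Wasserstein-1 distance. Theorem 1 of \cite{KMS} gives $\eta_p\xrightarrow{d}Z$ under Assumptions \ref{a1} and \ref{a2} and the hypothesis
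\begin{equation}\label{V}
\sigma^2\ge c_0^{\,p}N\quad\text{for some constant }c_0>0,
\end{equation}
provided that $p=o(\log N/\log\log N)$. (This restriction appears in the abstract and in the proof there.)

\subsection{Main results: LES for monomial test functions}\label{sec:results}

The first theorem enlarges the range of $p$ and gives a rate.

\begin{theorem}\label{t1}
Suppose that Assumptions \ref{a1} and \ref{a2} and condition \eqref{V} hold. There is $C=C(B,\alpha,c_0)\ge1$ such that, for large $n$ and $p\le\log N$,
\[
d_W(\eta_p,Z)\le\Big(\frac{(Cp)^p}{N}\Big)^{1/2}(\log N)^4 .
\]
In particular, $\eta_{p_n}\xrightarrow{d}Z$ whenever $(2Cp_n)^{p_n}\le N$.
\end{theorem}

Only the constant $C$ in this range can be improved.

\begin{theorem}\label{t2}
There are an absolute constant $c>0$ and link functions satisfying Assumption \ref{a1} with $B=2$ such that the following holds for $\Delta_n=[N]^2$ and standard Gaussian inputs. Condition \eqref{V} holds for every even $p$, but $\eta_{p_n}\to0$ in probability whenever $(cp_n)^{p_n}\ge N$.
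\end{theorem}

The critical degree for the class considered in \cite{KMS} is therefore
\[
p=\frac{\log N}{\log\log N-\log\log\log N+O(1)}.
\]

Condition \eqref{V} excludes Wigner matrices and many intermediate patterns. We can dispense with it under the following non-degeneracy condition. For identically distributed inputs of variance one, the condition says only that their law is not supported on two points.

\begin{assumption}\label{a3}
For some $\gamma>0$ and all $t$, we have $\E x_t^2=1$ and $\E x_t^4-1-(\E x_t^3)^2\ge\gamma$.
\end{assumption}

\begin{theorem}\label{t3}
Suppose that Assumptions \ref{a1}--\ref{a3} hold and that every row of $\Delta_n$ has at least $\delta N$ elements, where $\delta>0$.
\begin{enumerate}[(a)]
\item There are $c,C>0$, depending only on $B,\alpha,\gamma,\delta$, such that $\eta_{p_n}\xrightarrow{d}Z$ whenever $D\to\infty$, $p_n\le c\log D$ and $(Cp_n)^{p_n}\le N$.
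\item If $p$ is fixed and the inputs are identically distributed, then $\eta_p\xrightarrow{d}Z$ if and only if $D\to\infty$.
\end{enumerate}
\end{theorem}

All our Gaussian limits come from one estimate. Put $\vartheta=\min\{\mu,(\nu^2/N)^{1/3}\}\le B$.

\begin{theorem}\label{t4}
Under Assumptions \ref{a1} and \ref{a2} there is $C=C(B,\alpha)$ such that, if $N\ge C$, $p\le\log N$ and $\sigma>0$, then
\[
d_W(\eta_p,Z)\le C^p(1+p\vartheta)^{p/2}\,\frac{\mu}{\sigma}\,\log^4(eD).
\]
\end{theorem}

\begin{remark}
Theorem \ref{t2} concerns the class as a whole. An individual pattern may allow larger degrees, and Wigner matrices allow much larger ones \cite{SS}. We do not optimize constants, and we do not treat odd degrees.
\end{remark}

\subsection{Applications of the results}

Theorem \ref{t4} gives a longer range when the variance is large. For Toeplitz, Hankel and circulant-type matrices with any $\Delta_n$ of positive density, it yields the CLT for $4\le p\le a\log N$, and the order $\log N$ is correct. Theorem \ref{t3} covers block Toeplitz matrices with Wigner blocks of growing size, for which \eqref{V} fails. Details are in Section \ref{sec:app}.

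\subsection{Technical overview}

The second order Poincar\'e inequality of \cite{Ch09} controls the Hessian of $T$ through powers of $\|X\|_{\op}$, and this norm can be of order $\sqrt{\log N}$. We start from Chatterjee's version of Stein's method \cite{Ch08} and observe that the discrete Hessian is only applied to random vectors of degree at most $p$. On such vectors, multiplication by $X$ has norm $O(\sqrt{1+p\vartheta})$ in $L^2$. Moreover, the $L^2$ norm of the discrete gradient is at most $\sqrt{2p}\,\sigma$. These two facts lead to the sharp range.

The bound on multiplication uses the standard splitting of a random variable into creation, annihilation and preservation operators. For Fock space methods in matrix concentration, see \cite{BKNPW}. The role of $\mu$ is that of the parameter $v(X)^2$ of Bandeira, Boedihardjo and van Handel \cite{BBH}. The example in Theorem \ref{t2} is a Gaussian Cayley matrix; the norms of such matrices were studied in \cite{BKMZ}.

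Section \ref{sec:pre} contains preliminaries. In Section \ref{sec:les} we deduce the theorems from three propositions, which are proved in Section \ref{sec:props}.

\section{Preliminaries}\label{sec:pre}

The positive constants $c,C$ may change from line to line and depend only on the constants in the hypotheses in force. We write $\|\cdot\|_k$ for the $L^k$ norm of a random variable. For a random vector, matrix or family of matrices $U$, we write $\|U\|^2$ for the expected sum of the squares of all its entries.

\subsection{Coefficient matrices}

Write $X=\sum_{t\in I}x_tM_t$, where $M_t$ has the entry $N^{-1/2}$ at the $m_t$ positions of the letter $t$ and zeros elsewhere. The matrices $M_t$ are symmetric and have disjoint supports. Bounding operator norms by row sums, we get
\begin{equation}\label{M}
\Tr M_sM_t=w_t\mathbf 1_{s=t},\qquad \|M_t\|_{\op}\le\frac B{\sqrt N},\qquad \Big\|\sum_tM_t^2\Big\|_{\op}\le B .
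\end{equation}
For each letter $t$ we expand
\begin{equation}\label{Ttk}
T=\sum_{k=0}^px_t^k\,T_{t,k}.
\end{equation}
Here $T_{t,k}$ is the sum of the traces of the $\binom pk$ products of $k$ factors $M_t$ and $p-k$ factors $X-x_tM_t$. It is independent of $x_t$. Assumption \ref{a2} allows $x_t=0$, so our upper bounds for $X$ remain valid when some terms $x_tM_t$ are deleted.

\subsection{Walks and circuits}\label{sec:walks}

An entry or a trace of a product of factors $X$ and $M_s$ is a sum over walks with steps in $\Delta$. Each step has weight $N^{-1/2}$. A step coming from $M_s$ must have the letter $s$. A step coming from $X$, called a \emph{random step}, carries the input of its letter.

By the moment--cumulant formula, the expectation of a product of such sums is a sum over partitions $\pi$ of the random steps into blocks of size at least two, and over tuples of walks whose letters are constant on the blocks. The summand is the product of the weights and of cumulants of the inputs. In a covariance, only partitions with a block meeting both walks remain. If there are at most $4p$ steps, the number of partitions and the products of cumulants are bounded by $p^{Cp}$.

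We count walks by two rules taken from \cite[Section 4.1]{KMS}; see also \cite{BDJ,BS}.
\begin{enumerate}[(R1)]
\item Given one endpoint of a step, the other has at most $B$ choices if the letter of the step is already known, and at most $N$ choices otherwise. So each block costs at most one factor $N$.
\item Suppose that both ends of a walk are known. Suppose that one of its steps lies in a block containing no other step of this walk or of the walks built before it. Building the walk from both ends towards that step saves the factor $N$ of that block.
\end{enumerate}

\begin{lemma}\label{l:count}
Let $W$ be a product, in any order, of $p-k$ factors $X$ and $k\ge1$ factors from $\{M_s\}$, one of which is $M_t$. Then
\[
\|\Tr W\|_4\le p^{Cp}\,w_t\,N^{-(k-2)_+/2}.
\]
Consequently $\|T-\E T\|_4\le p^{Cp}\nu$.
\end{lemma}

\begin{proof}
Write $\Tr W=\Tr M_tW'$ and $r=p-k$. The entries of $M_t$ sum to $\sqrt Nw_t$, so it suffices to show that $\|W'_{ij}\|_4\le p^{Cp}N^{-\max(k-1,1)/2}$. The moment $\E(W'_{ij})^4$ involves four walks from $i$ to $j$, with total weight $N^{-2r-2(k-1)}$. By (R1), a partition $\pi$ admits at most $B^{4p}N^{|\pi|}$ quadruples, and $|\pi|\le2r$. This settles the case $k\ge2$.

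If $k=1$, then $r$ is odd, and we need the bound $B^{4p}N^{2r-2}$. It is clear when $|\pi|\le2r-2$.

If $|\pi|=2r-1$, all blocks are pairs, except for one block of size four or two blocks of size three. So some walk meets every block at most twice. Having odd length, it meets some block exactly once. We build this walk first and apply (R2).

If $|\pi|=2r$, then $\pi$ is a pairing, and each walk shares a pair with another walk. The resulting simple graph on the four walks has two distinct edges. From each of these edges choose an endpoint not lying on the other. We build these two walks first and apply (R2) to both.

For the last assertion, \eqref{Ttk} now shows that resampling $x_t$ changes $T$ by at most $p^{Cp}w_t$ in $L^4$. The corresponding martingale difference of $T$ obeys the same bound. The inequalities of Burkholder and Minkowski finish the proof.
\end{proof}

\subsection{Degrees and differences}

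Let $x',x''$ be independent copies of $x=(x_t)_{t\in I}$, and put $\omega_t=(x_t,x_t',x_t'')$. Let $\E_t$ denote integration over $\omega_t$, and let $Q_t=1-\E_t$. These are commuting orthogonal projections in $L^2$. A function has \emph{degree at most $k$} if it is a sum of square integrable functions, each depending on at most $k$ of the $\omega_t$. Equivalently, it lies in the spectral subspace $\{\sum_tQ_t\le k\}$. Such a function $U$ satisfies
\begin{equation}\label{deg}
\sum_t\|Q_tU\|^2\le k\|U-\E U\|^2 .
\end{equation}

Regard $T$ as a polynomial in $x$. Let $(e_t)$ be the standard basis, and put $a_s=x_s''-x_s$ and $b_t=x_t'-x_t$. Define a vector $V$ and a matrix $H$ with zero diagonal by
\begin{align}
V_t&=T(x)-T(x+b_te_t),\notag\\
H_{st}&=T(x)-T(x+b_te_t)-T(x+a_se_s)+T(x+a_se_s+b_te_t)\qquad(s\ne t).\label{H}
\end{align}
Thus $H_{st}$ is the change in $V_t$ when $x_s$ is resampled. By \eqref{deg},
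\begin{equation}\label{grad}
\|V\|^2=2\sum_t\|Q_tT\|^2\le2p\sigma^2 .
\end{equation}
We shall also use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. If $F$ is a function of independent variables and $\hat F_s$ is obtained by resampling the $s$-th of them, then
\[
\var F\le\tfrac12\sum_s\E(F-\hat F_s)^2=\sum_s\E(F-\hat F_s)_+^2 .
\]

\section{LES for independent entries}\label{sec:les}

\subsection{General setup}

The first proposition reduces normal approximation to two estimates.

\begin{proposition}\label{p:stein}
Suppose that $\sigma>0$ and that $h$ satisfies
\begin{enumerate}[(i)]
\item $\|Hu\|\le h\|u\|$ for every random vector $u=(u_t)$ of degree at most $p$;
\item $|\E[V_t\mid x_t,x_t']|\le h$ almost surely, for every $t$.
\end{enumerate}
Then $d_W(\eta_p,Z)\le8ph/\sigma$.
\end{proposition}

We verify these estimates for inputs truncated at the levels
\[
\Lambda_t=\Lambda\,(\mu/w_t)^{1/4},\qquad \Lambda=C_1p^2\log(eD),
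\]
where $C_1=C_1(B,\alpha)\ge1$ is chosen in Section \ref{sec:pf4}. For $p\le\log N$ and large $N$,
\begin{equation}\label{levels}
\Lambda_t^2\sqrt{w_t}=\Lambda^2\sqrt\mu,\qquad p\Lambda_tB/\sqrt N\le N^{-1/5}.
\end{equation}

\begin{proposition}\label{p:main}
Suppose that Assumptions \ref{a1} and \ref{a2} hold, that $|x_t|\le\Lambda_t$ for all $t$, that $p\le\log N$, and that $N$ is large. Then (i) and (ii) hold with $h=C^p(1+p\vartheta)^{p/2}\Lambda^4\mu$.
\end{proposition}

The last proposition bounds the variance from below. Let $\deg i$ be the number of elements in row $i$ of $\Delta$. Let $r_t$ be the average of $(\deg i-B)_+/N$ over the $m_t$ positions $(i,j)$ of the letter $t$.

\begin{proposition}\label{p:var}
Under Assumptions \ref{a1}--\ref{a3}, for every even $p$, the polynomial $f_t(y)=\sum_ky^k\,\E T_{t,k}$ satisfies $f_t''\ge pw_tr_t^{(p-2)/2}$ on $\mathbb R$. Moreover,
\[
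\sigma^2\ge\gamma\sum_tw_t^2r_t^{p-2}.
\]
\end{proposition}

\subsection{Proof of Theorems \ref{t4} and \ref{t1}}\label{sec:pf4}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\beta_t=\E[x_t\mathbf 1_{|x_t|\le\Lambda_t}]$. Using independent coins, put $\tilde x_t=x_t\mathbf 1_{|x_t|\le\Lambda_t}$ with probability $1/(1+|\beta_t|)$, and $\tilde x_t=-\operatorname{sign}\beta_t$ otherwise. The $\tilde x_t$ are centered, are bounded by $\Lambda_t$, and satisfy Assumption \ref{a2} with $\alpha+1$. Also $\mathbb P(\tilde x_t\ne x_t)\le Ce^{-c\Lambda_t}$. If $c\Lambda\ge8$ and $y\ge1$, then $e^{-c\Lambda y}\le e^{-c\Lambda}y^{-8}$. Hence
\begin{equation}\label{couple}
\varepsilon:=\mathbb P(\tilde x\ne x)\le Ce^{-c\Lambda}\sum_t(w_t/\mu)^2=CDe^{-c\Lambda}.
\end{equation}

Let $Y=T(x)-T(\tilde x)$. Lemma \ref{l:count} gives $\|Y-\E Y\|_4\le K:=p^{Cp}\mu\sqrt D$. Choose $C_1$ so large that $\varepsilon\le1/2$ and $3K\varepsilon^{1/4}\le\mu$. Since $Y=0$ with probability at least $1/2$, we have $|\E Y|\le2K$. Therefore $\|Y\|_2\le\varepsilon^{1/4}\|Y\|_4\le\mu$.

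We may assume that $\sigma\ge2\mu$, because $d_W(\eta_p,Z)\le2$. Then $T(\tilde x)$ has standard deviation at least $\sigma/2$, and its standardization is within $2\mu/\sigma$ of $\eta_p$ in $L^2$. Apply Propositions \ref{p:stein} and \ref{p:main} to $T(\tilde x)$, and absorb the powers of $p$ into $C^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Insert $\vartheta\le\mu\le B$, $D\le N^2$ and \eqref{V} into Theorem \ref{t4} to get the bound. Suppose that $(2Cp)^p\le N$, so that $p\le\log N$. If $p\le\sqrt{\log N}$, the bound is $N^{-1/2+o(1)}$. Otherwise it is at most $2^{-p/2}(\log N)^4$, which also tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

The example has one Gaussian eigenvalue, while the rest of its spectrum is bounded with overwhelming probability.

\begin{proof}
Let $q\ge5$ run through the primes, let $G=SL_2(\mathbb F_q)$, and let $N=|G|=q(q^2-1)$. Index rows and columns by $G$. Take the sets $[g]=\{g,g^{-1}\}$, numbered by integers, as letters, and put $L(g,g')=[g^{-1}g']$. This link function is symmetric and has $B=2$. There are at least $N/2$ letters, each with $w_t\ge1$ and $r_t\ge1/2$. Proposition \ref{p:var} with $\gamma=2$ gives $\sigma^2\ge2^{-p}N$, which is \eqref{V}.

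Decomposing the regular representation shows that $X$ is unitarily equivalent to a direct sum of the Hermitian matrices
\[
X_\rho=N^{-1/2}\sum_{g\in G}x_{[g]}\rho(g),
\]
where each irreducible unitary representation $\rho$, of dimension $d_\rho$, occurs $d_\rho$ times. The trivial representation gives one centered Gaussian eigenvalue $\lambda$, with variance in $[1,2]$. By Frobenius' theorem \cite[Section 3.5]{DSV}, every other $\rho$ has $d_\rho\ge(q-1)/2\ge cN^{1/3}$.

For a unit vector $u$, Schur orthogonality gives
\[
\var\langle u,X_\rho u\rangle\le\frac2N\sum_g|\langle u,\rho(g)u\rangle|^2=\frac2{d_\rho}.
\]
A $1/4$-net of the unit sphere of $\mathbb C^{d_\rho}$ then yields $\mathbb P(\|X_\rho\|_{\op}>y)\le2\cdot81^{d_\rho}e^{-d_\rho y^2/16}$. Hence $\E\|X_\rho\|_{\op}^{2p-2}\le C^p(1+p/d_\rho)^p$.

Let $X'$ be $X$ multiplied by the projection onto the orthogonal complement of the constants. Then $T=\lambda^p+T'$ with $T'=\Tr (X')^p$. By the Gaussian Poincar\'e inequality and \eqref{M},
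\[
\var T'\le p^2\,\E\sum_t\big(\Tr (X')^{p-1}M_t\big)^2\le2p^2\,\E\Tr (X')^{2p-2}\le NC^p(1+pN^{-1/3})^p .
\]
The top Hermite coefficient of $Z^p$ gives $\var\lambda^p\ge\var Z^p\ge p!$. Therefore
\[
\Big(\frac{\var T'}{\var\lambda^p}\Big)^{1/p}\le C\Big(\frac{N^{1/p}}p+N^{1/p-1/3}\Big).
\]
If $(cp)^p\ge N$ with $c$ small enough, then $p\to\infty$ and the right side is eventually at most $1/2$. So $\var T'=o(\var\lambda^p)$ and $\sigma^2\sim\var\lambda^p$. Also
\[
\frac{(\E\lambda^p)^2}{\var\lambda^p}\le\frac{((p-1)!!)^2}{p!}=2^{-p}\binom p{p/2}\to0 .
\]
It follows that $\E|\eta_p|\le(2\E\lambda^p+\sqrt{\var T'})/\sigma\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

For large $N$ we have $r_t\ge\delta/2$. Proposition \ref{p:var} and Lemma \ref{l:count} give
\begin{equation}\label{two}
c^p\nu\le\sigma\le p^{Cp}\nu .
\end{equation}

\begin{proof}[Proof of (a)]
If $p\vartheta\le1$, Theorem \ref{t4} and \eqref{two} give $d_W(\eta_p,Z)\le C^pD^{-1/2}\log^4(eD)$. This tends to zero when $D\to\infty$ and $p\le c\log D$ with $c$ small. If $p\vartheta>1$, then $\nu^2\ge N\vartheta^3>N/p^3$. So \eqref{V} holds by \eqref{two}, and Theorem \ref{t1} applies.
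\end{proof}

\begin{proof}[Proof of (b)]
Sufficiency follows from (a). For necessity, suppose that $\eta_p\xrightarrow{d}Z$ and that $D$ is bounded along a subsequence. Constants may now depend on $p$. We have $\delta\le N^{-1}\sum_tw_t\le\nu^2\le B^2D$. Thus $\mu$, $\nu$ and $\sigma$ are all of order one.

There are at least $\delta N/B$ letters. Rename them $1,2,\dots$ so that $w_1\ge w_2\ge\cdots$, and use one i.i.d.\ sequence $x_1,x_2,\dots$ for all $n$. Passing to a further subsequence, assume that $\sigma\to\bar\sigma>0$ and $w_t\to\bar w_t$ for each $t$. Then $\sum_t\bar w_t^2<\infty$.

\smallskip\noindent\textbf{Step I: separating the most frequent letters.}
Fix $k$ and let $X'=\sum_{t>k}x_tM_t$. Expanding in $x_1,\dots,x_k$ and using Lemma \ref{l:count}, we get
\[
T=\Tr (X')^p+\sum_{t\le k}x_tY_t+\sum_{s,t\le k}x_sx_tY_{st}+o_{L^2}(1).
\]
The coefficients $Y_t,Y_{st}$ are functions of $X'$ and are bounded in $L^2$. The symmetric matrix $(Y_{st})$ is positive semidefinite, because $T$ is a convex function of $x$. We claim that
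\begin{equation}\label{Y}
\var Y_t\le Cw_tw_{k+1},\qquad \var Y_{st}\le C/N,
\end{equation}
with $C$ independent of $k$.

Consider a trace with $p-j$ factors $X'$ and $j\in\{1,2\}$ deterministic factors, one of which is $M_t$. Its variance involves two closed walks and a partition $\pi$ with a block meeting both. Start the first walk at its step with letter $t$, which has $m_t$ possible positions. Start the second at a step in the common block. The letter of that step is then known, so it has at most $m_{k+1}$ positions. Either $|\pi|\le p-j-1$, or $\pi$ is a pairing and (R2) applies to the first walk. In both cases there are at most $Cm_tm_{k+1}N^{p-j-1}$ pairs of walks, each of weight $N^{-p}$. This proves \eqref{Y}.

It follows that
\begin{equation}\label{split}
T-\E T=\big(\Tr(X')^p-\E\Tr(X')^p\big)+\big(\E[T\mid x_1,\dots,x_k]-\E T\big)+\mathcal E_{n,k},
\end{equation}
where the two brackets are independent and $\limsup_n\|\mathcal E_{n,k}\|_2^2\le C\sum_{t\le k}\bar w_t\bar w_{k+1}$. The last sum tends to zero as $k\to\infty$, since its terms are dominated by $\bar w_t^2$.

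\smallskip\noindent\textbf{Step II: the limit.}
By a diagonal argument, we may assume that for every $k$ the second bracket in \eqref{split} converges in $L^2$ to
\[
\Xi_k=\sum_{t\le k}\beta_tx_t+\sum_{s,t\le k}K_{st}(x_sx_t-\mathbf 1_{s=t}).
\]
The sequence $(\Xi_k)$ is a martingale. The monomials of degree at most two are linearly independent by Assumption \ref{a3}, so the coefficients do not depend on $k$. Moreover,
\[
\bar\sigma^2\ge\var\Xi_k\ge\sum_{t\le k}\big((\beta_t+K_{tt}\E x_1^3)^2+\gamma K_{tt}^2\big)+2\sum_{s\ne t,\ s,t\le k}K_{st}^2 .
\]
Thus $\beta\in\ell^2$, and $K$ is a positive semidefinite Hilbert--Schmidt matrix. Proposition \ref{p:var} gives $K_{11}=\lim f_1''(0)/2>0$.

The martingale converges in $L^2$ to $\Xi=\langle\beta,x\rangle+\Phi(K)$. Here $\Phi(K)$ denotes the centered quadratic form, which is linear and continuous as a map from symmetric Hilbert--Schmidt matrices to $L^2$. Let $n\to\infty$ and then $k\to\infty$ in \eqref{split}, along subsequences. By tightness, the law of $\Xi$ is a convolution factor of $N(0,\bar\sigma^2)$. By Cram\'er's decomposition theorem, $\Xi$ is Gaussian. It is not constant, since $K_{11}>0$.

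\smallskip\noindent\textbf{Step III: the lower tail is too light.}
By Jensen's inequality, $\Xi_1=\E[\Xi\mid x_1]$ is subgaussian. As $K_{11}>0$, this gives $\E e^{cx_1^4}<\infty$. Hence $\psi(\theta)=\log\E e^{\theta x_1}$ satisfies $\psi(\theta)\le C\theta^2$, and $\psi(\theta)=o(\theta^2)$ as $|\theta|\to\infty$. By dominated convergence,
\[
\log\E e^{-\theta\langle\beta,x\rangle}\le\sum_t\psi(-\theta\beta_t)=o(\theta^2).
\]

For subgaussian inputs, the Hanson--Wright inequality \cite{RV} in its exponential form states that $\log\E e^{\Phi(K')}\le C\|K'\|_{\rm HS}^2$ whenever $\|K'\|_{\op}\le c$. It extends to infinite matrices by Fatou's lemma. Let $\lambda_i\ge0$ be the eigenvalues of $K$, and let $\theta>0$. Split $K=K_1+K_2$ spectrally, with the eigenvalues exceeding $c/\theta$ in $K_1$. Then $\Phi(K_1)\ge-\Tr K_1$, and the Hanson--Wright inequality applies to $-\theta K_2$. Since $\sum_i\lambda_i^2<\infty$,
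\[
\log\E e^{-\theta\Phi(K)}\le C\sum_i\min\{\theta\lambda_i,\theta^2\lambda_i^2\}=o(\theta^2)\qquad(\theta\to\infty).
\]
By the Cauchy--Schwarz inequality, $\log\E e^{-\theta\Xi}=o(\theta^2)$. This is impossible for a non-constant Gaussian variable.
\end{proof}

\section{Proofs of Propositions \ref{p:stein}, \ref{p:main} and \ref{p:var}}\label{sec:props}

\subsection{Proof of Proposition \ref{p:stein}}

\begin{proof}
We first bound fourth moments. Apply (i) to $u=\phi(x_t,x_t')e_t$ for arbitrary bounded $\phi$. This gives $\sum_s\E[H_{st}^2\mid x_t,x_t']\le h^2$ almost surely. By (ii) and the conditional Efron--Stein inequality,
\[
\zeta_t:=\E[V_t^2\mid x_t,x_t']\le2h^2 .
\]
Next apply the conditional Efron--Stein inequality to $V_t^2$, using $(y^2-z^2)_+\le2|y||y-z|$. Together with (i) for $u=V_te_t$, this gives
\begin{equation}\label{four}
\E V_t^4=\E\zeta_t^2+\E\var(V_t^2\mid x_t,x_t')\le2h^2\E V_t^2+4\sum_s\E H_{st}^2V_t^2\le6h^2\E V_t^2 .
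\end{equation}

For $J\subset I$, let $x^J$ be $x$ with $x_t$ replaced by $x_t'$ for $t\in J$. Put $V_t^J=T(x^{J\setminus\{t\}})-T(x^{J\cup\{t\}})$ and $m=|I|$. Theorem 2.2 of \cite{Ch08} gives
\begin{equation}\label{chat}
d_W(\eta_p,Z)\le\frac{\sqrt{\var\Gamma}}{\sigma^2}+\frac1{2\sigma^3}\sum_t\E|V_t|^3,\qquad
\Gamma=\frac12\sum_{J\subsetneq I}\frac{\sum_{t\notin J}V_tV_t^J}{\binom m{|J|}(m-|J|)} .
\end{equation}
The reciprocal of the denominator equals $\int_0^1y^{|J|}(1-y)^{m-1-|J|}\,dy$, and $V_t^J$ does not depend on whether $t\in J$. Hence
\[
2\Gamma=\int_0^1\sum_{J\subset I}y^{|J|}(1-y)^{m-|J|}\,S_J\,dy,\qquad S_J=V\cdot V^J .
\]
So $2\Gamma$ is a convex combination of the $S_J$.

Fix $J$. Let a hat denote resampling of the pair $(x_s,x_s')$, with $x_s''$ as the new value of $x_s$. Then
\[
S_J-\hat S_J=(V-\hat V)\cdot V^J+\hat V\cdot(V^J-\hat V^J).
\]
The two terms have the same second moment. To see this, exchange the old and new pairs, and then exchange $x_t$ and $x_t'$ for $t\in J$. The second operation interchanges $V$ and $V^J$, up to a common change of sign of the coordinates in $J$. Furthermore,
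\[
(V-\hat V)\cdot V^J=(HV^J)_s+(V_s-\hat V_s)V_s^J .
\]
The vector $V^J$ has degree at most $p$. So the Efron--Stein inequality, (i) and \eqref{four} give
\[
\var S_J\le4\|HV^J\|^2+16\sum_s\E V_s^4\le100h^2\|V\|^2 .
\]
Thus $\sqrt{\var\Gamma}\le5h\|V\|$. Also $\sum_t\E|V_t|^3\le\sqrt6\,h\|V\|^2$ by \eqref{four}. Insert these bounds and \eqref{grad} into \eqref{chat}.
\end{proof}

\subsection{Proof of Proposition \ref{p:main}}

The hypotheses of the proposition are in force throughout this subsection, and $\langle\cdot,\cdot\rangle$ is the inner product of the norm $\|\cdot\|$. Step I bounds multiplication by $X$. Steps II and III deduce (i) and (ii).

\medskip\noindent\textbf{Step I.}
Since $\E x_t=0$, the operator of multiplication by $x_t$ is the sum of
\[
x_t^+=Q_tx_t\E_t,\qquad x_t^-=\E_tx_tQ_t,\qquad x_t^\circ=Q_tx_tQ_t .
\]
Put $X^\epsilon=\sum_tM_tx_t^\epsilon$ for $\epsilon\in\{+,-,\circ\}$. These three operators act on random vectors in $\mathbb R^N$. They change the eigenvalue of $\sum_tQ_t$ by $1$, $-1$ and $0$, respectively.

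\begin{lemma}\label{l:mult}
On vectors of degree at most $2p$, the operators $X^+$, $X^-$ and $X$ have norm at most
\[
R:=C\sqrt{1+p\vartheta},
\]
where $C\ge1$. The operator $X^\circ$ has norm at most $2pBN^{-1/2}\max_t\|x_t\|_\infty\le2N^{-1/5}$.
\end{lemma}

\begin{proof}
Let $U$ have degree at most $2p$. The operator $X^\circ$ is self-adjoint, preserves degrees, and satisfies
\[
|\langle U,X^\circ U\rangle|\le\sum_t\|x_t\|_\infty\|M_t\|_{\op}\|Q_tU\|^2 .
\]
Its bound follows from \eqref{M}, \eqref{deg} and \eqref{levels}. Since $X^-$ is the adjoint of $X^+$, it remains to bound $X^+$.

Put $U_t=x_t^-U$. The operators $x_t^\pm$ have norm $\|x_t\|_2\le C$, so $\sum_t\|U_t\|^2\le Cp\|U\|^2$ by \eqref{deg}. For $s\ne t$ the operators $x_s^-$ and $x_t^+$ commute, whence
\[
\langle M_sx_s^+U,M_tx_t^+U\rangle=\langle M_sU_t,M_tU_s\rangle .
\]
The right side is nonnegative when $s=t$. So for any set $J$ of letters, \eqref{M} gives
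\[
\Big\|\sum_{t\in J}M_tx_t^+U\Big\|^2\le C\|U\|^2+\Sigma_J,\qquad \Sigma_J=\sum_{s,t\in J}\langle M_sU_t,M_tU_s\rangle .
\]

We bound $\Sigma_J$ in two ways. By the Cauchy--Schwarz inequality,
\begin{equation}\label{S1}
\Sigma_J\le\sum_{s,t\in J}\|M_sU_t\|^2\le Cp\,\frac{|J|}N\,\|U\|^2 .
\end{equation}
Alternatively, use $2U_t(i)U_s(j)\le U_t(i)^2+U_s(j)^2$ and symmetry. Since $\sum_sM_s(l,i)\le N^{-1/2}$ and $\sum_{l,j}M_t(l,j)=\sqrt Nw_t$, we get
\begin{equation}\label{S2}
\Sigma_J=\E\sum_{s,t\in J}\sum_{i,j,l}M_s(l,i)M_t(l,j)U_t(i)U_s(j)\le\sum_{t\in J}w_t\|U_t\|^2\le Cp\max_{t\in J}w_t\,\|U\|^2 .
\end{equation}
Apply \eqref{S2} to $J=\{t:w_t\le\vartheta\}$ and \eqref{S1} to its complement. The complement is empty if $\vartheta=\mu$. Otherwise it has at most $\nu^2/\vartheta^2=N\vartheta$ elements. In either case $\|X^+U\|^2\le C(1+p\vartheta)\|U\|^2$.
\end{proof}

Applying the lemma to columns or to rows, we get the same bound $R$ for left or right multiplication by $X$ of a matrix, or of a family of matrices, of degree at most $2p$.

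\medskip\noindent\textbf{Step II.}
Define $\hat H_{st}$ by the formula \eqref{H} for all $s,t$, including $s=t$. The diagonal part of $\hat H$ is the average of $S\hat HS$ over deterministic diagonal sign matrices $S$. So it suffices to prove (i) for $\hat H$, at the cost of a factor two.

Expanding the powers, $\hat H_{st}$ is a sum of traces of at most $3^p$ words in $X$, $a_sM_s$ and $b_tM_t$, each containing both of the last two symbols. By cyclicity, each trace has the form
\[
a_s^j\,b_t^k\,\Tr(M_sWM_tX^l),\qquad j,k\ge1,
\]
where $W$ consists of $j-1$ factors $M_s$, $k-1$ factors $M_t$, and some factors $X$. Fix such a word and a vector $u$ of degree at most $p$. We compute the vector
\[
z_s=\sum_ta_s^j\,b_t^k\,\Tr(M_sWM_tX^l)\,u_t
\]
by a chain of linear maps, and record the norm of each.

\begin{enumerate}
\item Form the family $(b_t^{\min(k,2)}u_tM_t)_t$. By \eqref{levels}, its norm is at most $4\Lambda^2\sqrt\mu\,\|u\|$. If $k=1$, sum over $t$ at once. This preserves the norm, because the $M_t$ are orthogonal. Then multiply by $X^l$ on the right, at cost $R^l$.
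\item Multiply on the left by the factors of $W$, taken from right to left.
\begin{itemize}
\item A factor $X$ costs $R$.
\item The rightmost $M_s$ in $W$ introduces the index $s$ through the map $Y\mapsto(M_sY)_s$. It costs $\sqrt B$ by \eqref{M}.
\item The leftmost $M_t$ in $W$ removes the index $t$ through the adjoint map $(Y_t)_t\mapsto\sum_tM_tY_t$. It also costs $\sqrt B$.
\item Every other $M_s$ or $M_t$ acts diagonally in an index that is already present. We attach to it one factor $a_s$ or $b_t$. The cost is at most $1$ by \eqref{levels}.
\end{itemize}
\item Apply $a_s^{\min(j,2)}\Tr(M_s\,\cdot\,)$. This costs at most $4\Lambda^2\sqrt\mu$, by Bessel's inequality if $j=1$, and by the Cauchy--Schwarz inequality for each $s$ if $j\ge2$.
\end{enumerate}

Every intermediate array has degree at most $2p$, so Lemma \ref{l:mult} applies whenever it is used. Thus $\|z\|\le16BR^p\Lambda^4\mu\|u\|$. Summing over the words proves (i).

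\medskip\noindent\textbf{Step III.}
By \eqref{Ttk},
\begin{equation}\label{mean}
\E[V_t\mid x_t,x_t']=\sum_{k\ge1}\big(x_t^k-(x_t')^k\big)\,\E T_{t,k}.
\end{equation}
For $k\ge2$, write each trace in $T_{t,k}$ as $\Tr(M_tWM_tW')$. Lemma \ref{l:mult} and \eqref{M} give $\|WM_tW'\|\le R^p(B/\sqrt N)^{k-2}\sqrt{w_t}$. So by \eqref{levels}, the terms of \eqref{mean} with $k\ge2$ contribute at most $2^{p+1}R^pw_t\Lambda_t^2\le2^{p+1}R^p\Lambda^2\mu$.

For $k=1$ we have $T_{t,1}=p\Tr M_t(X-x_tM_t)^{p-1}$, and the entries of $M_t$ sum to $\sqrt Nw_t$. It is therefore enough to prove that
\begin{equation}\label{odd}
|\E(X^{p-1})_{ij}|\le C^pR^pN^{-1/2}
\end{equation}
and to apply this with $x_t=0$.

The expectation in \eqref{odd} is the sum of the $3^{p-1}$ terms $\langle e_i,X^{\epsilon_1}\cdots X^{\epsilon_{p-1}}e_j\rangle$. A nonzero term has equally many signs $+$ and $-$. Since $p-1$ is odd, it contains $X^\circ$ an odd number of times. By Lemma \ref{l:mult}, a term containing $X^\circ$ at least three times is at most $8R^pN^{-3/5}$ in absolute value.

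Now consider a term containing $X^\circ$ once, and expand it over the letters. Operators belonging to different letters commute, and on the constant function we have $x_s^-x_s^+1=\E x_s^2$ and $x_s^-x_s^\circ x_s^+1=\E x_s^3$. The term is thus a polynomial with nonnegative coefficients in the numbers $\E x_s^2$ and $\E x_s^3$. Choose a centered two-point variable $y$, depending only on $\alpha$, with $\E y^2\ge\E x_s^2$ and $\E y^3\ge|\E x_s^3|$ for all $s$. The absolute value of the term is at most its value for inputs distributed as $y$. For those inputs, the proof of Lemma \ref{l:mult} bounds $X^\pm$ by $CR$ and $X^\circ$ by $CpN^{-1/2}$. This proves \eqref{odd}, and with it (ii). \qed

\subsection{Proof of Proposition \ref{p:var}}

\begin{proof}
For even $p$ and real $a,b$, with quotients understood as polynomials,
\[
\frac{a^{p-1}-b^{p-1}}{a-b}=\frac{a^{p-2}+b^{p-2}}2+\frac{(a+b)^2}2\cdot\frac{a^{p-2}-b^{p-2}}{a^2-b^2}\ge\frac{a^{p-2}+b^{p-2}}2 .
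\]
Evaluating the second derivative in an eigenbasis of $X$, we obtain
\[
\frac{\partial^2T}{\partial x_t^2}=p\sum_{k+l=p-2}\Tr(X^kM_tX^lM_t)\ge p\Tr(X^{p-2}M_t^2).
\]
Fix the value of $x_t$ and take expectations over the other inputs. The map $\phi\mapsto w_t^{-1}\E\Tr(\phi(X)M_t^2)$ is integration against a probability measure. Its second moment is at least
\[
\frac1{w_t}\sum_{s\ne t}\Tr M_s^2M_t^2\ge\frac1{w_t}\sum_i\frac{(\deg i-B)_+}N\,(M_t^2)_{ii}=r_t .
\]
Jensen's inequality gives $f_t''\ge pw_tr_t^{(p-2)/2}$.

Let $y_1,y_2,y_3$ be independent copies of $x_t$. For a polynomial $f$, the Gram determinant of $1,x_t,f(x_t)$ is
\[
\var f(x_t)-\big(\E x_tf(x_t)\big)^2=\tfrac16\,\E\big[\det(1,y_i,f(y_i))_{i\le3}\big]^2 .
\]
The determinant on the right is the Vandermonde determinant times a second divided difference of $f$. That divided difference is at least $\frac12\inf f''$. For $f(y)=y^2$ it equals one, and the left side is at least $\gamma$. Hence
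\[
\var f_t(x_t)\ge\tfrac\gamma4(\inf f_t'')^2\ge\gamma w_t^2r_t^{p-2}.
\]
Finally, $f_t(x_t)=\E[T\mid x_t]$, and $\sigma^2\ge\sum_t\var\E[T\mid x_t]$ by orthogonality.
\end{proof}

\section{Applications of Theorems \ref{t3} and \ref{t4}}\label{sec:app}

\subsection{Classical patterned random matrices}

For an integer $\ell$, consider the link functions
\begin{equation}\label{links}
L(i,j)=\operatorname{dist}(i-j,\ell\Z)\qquad\text{and}\qquad L(i,j)=(i+j)\bmod\ell .
\end{equation}
Up to renaming letters, $\ell=2N$ gives the Toeplitz and Hankel matrices, and $\ell=N$ gives the symmetric and reverse circulant matrices. The first link with $\ell=N-1$ gives the palindromic Toeplitz matrix.

\begin{theorem}\label{t5}
Let $L_n$ be as in \eqref{links}, with $\delta N\le\ell\le2N$ and $\#\Delta_n\ge\delta N^2$. Suppose that the inputs satisfy Assumption \ref{a2} and have variance one. There are constants $0<a<a'$ such that $\eta_{p_n}\xrightarrow{d}Z$ if $4\le p_n\le a\log N$, and $\eta_{p_n}\to0$ in probability if $p_n\ge a'\log N$.
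\end{theorem}

\begin{proof}
Assumption \ref{a1} holds with $B=2\lceil1/\delta\rceil$. Let $4\le p\le a\log N$. As in \cite{Ch09}, we bound the variance using closed walks with distinct letters. For a set $J$ of $p$ letters, let $n_J$ count the closed walks of length $p$ in $\Delta$ whose set of letters is $J$. The products $x_J=\prod_{t\in J}x_t$ are centered and orthonormal, and $\E Tx_J=N^{-p/2}n_J$. So $\sigma^2\ge N^{-p}\sum_Jn_J^2$.

The indicator matrix of $\Delta$ has an eigenvalue at least $\delta N$. Hence there are at least $(\delta N)^p$ closed walks. At most $p^2BN^{p-1}$ of them repeat a letter, because of two given steps the second has an endpoint not shared with the first. For small $a$ this gives $\sum_Jn_J\ge\frac12(\delta N)^p$.

If $n_J>0$, then $\sum_{t\in J}\pm t\equiv0\pmod\ell$ for some choice of signs. At most $2^p\ell^{p-1}/p!$ sets have this property. By the Cauchy--Schwarz inequality,
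\[
\sigma^2\ge\frac{(\delta N)^{2p}\,p!}{4N^p\,2^p\ell^{p-1}}\ge(cp)^pN .
\]
Theorem \ref{t4} now gives $d_W(\eta_p,Z)\le C^pN^{-1/2}(\log N)^4$, which tends to zero for small $a$.

Next let $p\ge a'\log N$ with $a'\ge2$, and let $k$ be the largest even integer not exceeding $\log N$. Truncate the inputs as in Section \ref{sec:pf4}, with $k$ in place of $p$. Lemma \ref{l:mult} gives $\E\Tr\tilde X^{2k}\le N(Ck)^k$ for the truncated matrix. By \eqref{couple} and Markov's inequality, with probability tending to one,
\[
T^{1/p}\le(\Tr X^{2k})^{1/(2k)}\le C\sqrt{\log N}.
\]

On the other hand, $T\ge S^p$, where $S=N^{-1}\sum_{i,j}X_{ij}=N^{-1/2}\sum_tw_tx_t$. There are at most $2N$ letters, so $\nu^2\ge\delta^2N/2$. For $l=\lfloor a'\log N\rfloor$, projecting $S^l$ onto the $x_J$ with $|J|=l$ gives
\[
\E S^{2l}\ge l!\Big(\frac{\nu^2-lB^2}N\Big)^l\ge(cl)^l .
\]
Hence $\|T\|_2^{1/p}\ge\|S\|_{2p}\ge\|S\|_{2l}\ge\sqrt{cl}$. For large $a'$, it follows that $T/\|T\|_2\to0$ in probability. Being bounded in $L^2$, this ratio also tends to zero in $L^1$. Therefore $\sigma\sim\|T\|_2$ and $\eta_p\to0$ in probability.
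\end{proof}

\subsection{Block patterned matrices and other models}

In this subsection the inputs are identically distributed and satisfy Assumptions \ref{a2} and \ref{a3}.

\smallskip\noindent\textbf{(i) Block Toeplitz matrices.}
Take a symmetric $k\times k$ block Toeplitz matrix with independent Wigner blocks of size $m$, so that $N=km$. Then $\max_tm_t\asymp k$ and $\sum_tm_t^2\asymp m^2k^3$. For fixed $p$, \eqref{two} gives $\sigma^2\asymp k$, so \eqref{V} fails when $m\to\infty$. However, $D\asymp Nm$, and Theorem \ref{t3} gives the CLT however $k$ and $m$ vary with $N$.

\smallskip\noindent\textbf{(ii) Between Wigner and Toeplitz matrices.}
Let $1\le k\le N/2$. Use the Toeplitz pattern for $|i-j|<k$, and independent entries, up to symmetry, elsewhere. Then $D\asymp k$. For fixed even $p$, the CLT holds if and only if $k\to\infty$.

\end{document}
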